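# Closed-Form Solution for Mode Coupling in Quantized High Quality Films

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coupled transport equations for a quantized film with large-scale surface roughness are solved in closed form in the limit where the correlation radius $R$ far exceeds the thickness $L$. The solution is proved, is uniform in the number of coupled modes, and covers Gaussian and exponential power spectra. It gives the full shape of the giant size oscillations of the conductivity, previously known from numerical solutions. Relative to the $L^6$ law of independent modes, the conductivity falls in steps by the universal factors $4.24,\ 2.57,\ 2.04,\dots$ The oscillations are damped by a factor of Lifshitz–Kosevich form, and only about $\ln(R/L)$ of them are resolved. Beyond them the conductivity depends on $L$ only logarithmically, as $[\ln(R/L)]^{-3/2}$ for Gaussian roughness. The effect of interwall correlations is found explicitly, and the effect of mode coupling for bulk disorder is shown to be small. Two roughness scales can restore the usual saw-tooth size effect, while no number of large scales can.

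## I. Introduction

The current along a clean ultrathin film is limited by scattering at the walls. If the walls are smooth, $R\gg L$, the quantized modes might be expected to conduct independently. Meyerovich and Ponomarev [1,2] found that this fails when $L^2$ approaches $R\Lambda$, where $\Lambda$ is the particle wavelength. The conductivity $\sigma(L)$ then goes through giant oscillations. Cheng and Meyerovich [3] showed numerically that the higher modes enter transport one at a time, as their coupling channels open. They also studied bulk disorder, correlated walls, and roughness with several scales.

These works locate the oscillations analytically but solve the coupled equations numerically. Below we solve the equations, from the first opening of a channel to an arbitrarily large number of open channels.

The solution rests on the fact that scattering by smooth walls is almost forward. An open channel equalizes the drift of two modes much faster than it relaxes their momentum. The lowest modes therefore lock into a block with a common drift, and the conductivity is determined by the size of the block. The edge of the block turns out to be exactly solvable.

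## II. Size effect in high quality films

The transport theory of rough quantized films goes back to Refs. [4–6]. We use its form given by Meyerovich and Stepaniants [7]. Without mode coupling, mode $j$ contributes in proportion to $j^{-4}$, and $\sigma\propto L^6$.

Reference [1] gives the positions of the oscillations, including their logarithmic factor, and notes that transitions between adjacent modes are the important ones. The first drop of $\sigma$ was estimated as about a factor of two [2]. For the smooth region after the oscillations, Ref. [1] offers numerical fits and states that an analytical description is lacking. Reference [3] leaves open how many roughness scales are needed to bring back the saw-tooth effect.

Later work addressed interference with bulk scattering [8] and terms of higher order in the roughness [9]. High-frequency limits of related coupled-power equations have been obtained for propagation along random waveguides [10]. We know of no solution for the film conductivity throughout the coupled regime.

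Our tools are the variational principles of transport and network theory [11,12], and a difference equation with an exponential potential. Its spectral theory, in terms of theta and $q$-Bessel functions, is given by Ismail and Štampach [13]. We derive the special case that we need.

Section III maps the transport equation onto a resistor network. Section IV specifies the roughness and estimates the conductances. Section V contains the solution, its proof and its consequences. Section VI gives the conclusions.

## III. Transport equation and transport coefficients

We take the model of Ref. [3]: degenerate fermions of mass $m_e$ and Fermi wave number $k=\pi/\Lambda$ between hard walls. Define

$$x=\frac L\Lambda,\qquad \rho=\frac{\pi R}{L},\qquad K=kR=\rho x,\qquad N=\frac x\rho=\frac{L^2}{\pi R\Lambda}. \tag{1}$$

There are $S=\lfloor x\rfloor$ modes. In units of $1/R$, the lateral wave vector $\mathbf u_j$ of mode $j$ has length $u_j=\rho\sqrt{x^2-j^2}$.

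Each wall has the power spectrum $\zeta(q)=2\pi\ell^2R^2\psi(qR)$. The interwall spectrum is $a\zeta(q)$ with $|a|<1$, and we put $\kappa=(1-a)/(1+a)$. The rate of the transition $i\to j$ through the angle $\phi$, per $d\phi/2\pi$, is $w_{ij}/\tau_0$, where

$$w_{ij}=\chi_{ij}\,i^2j^2\,\psi(|\mathbf u_i-\mathbf u_j|),\qquad \frac1{\tau_0}=\frac{4\pi^5\hbar(1+a)\ell^2R^2}{m_eL^6}. \tag{2}$$

Here $\chi_{ij}=1$ for even $i+j$ and $\chi_{ij}=\kappa$ for odd $i+j$. With $\langle\cdot\rangle$ denoting the average over $\phi$, the transport equation gives

$$\sigma=\frac{e^2\tau_0}{2\pi m_eR^2}\sum_{ij}u_i(A^{-1})_{ij}u_j,\qquad A_{ij}=\delta_{ij}\sum_l\langle w_{jl}\rangle-\langle w_{ij}\cos\phi\rangle. \tag{3}$$

The prefactor is the Drude one with spin included, and differs by a constant from that of Ref. [3]. The diffusion coefficient is $D=\pi\hbar^2\sigma/e^2m_eS$.

Let $M=\int_0^\infty p^2\psi(p)\,dp$ and

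$$s_j=\frac{u_j}K,\qquad g_j=\frac{2\pi K^3}{M}\sum_i\langle w_{ij}(1-\cos\phi)\rangle,\qquad G_{ij}=\frac{2\pi K^3}{M}\langle w_{ij}\cos\phi\rangle. \tag{4}$$

For nonincreasing $\psi$, all $G_{ij}\ge0$. Equation (3) becomes

$$\sigma=\sigma_0\Phi,\qquad \sigma_0=\frac{e^2}{\hbar}\,\frac{RL^6}{4(1+a)M\ell^2\Lambda^5}, \tag{5}$$

$$\Phi=\max_\nu\Big\{\sum_j(2s_j\nu_j-g_j\nu_j^2)-\sum_{i<j}G_{ij}(\nu_i-\nu_j)^2\Big\}. \tag{6}$$

Thus $\Phi$ is the power dissipated in a network. Node $j$ receives the current $s_j$, is grounded through the conductance $g_j$, and is joined to node $i$ by the bond $G_{ij}$.

Any trial $\nu$ in Eq. (6) gives a lower bound. For an upper bound, note that the maximum is attained at $\nu\ge0$, so $s_j\le1$ may be replaced by 1. Completing the squares then gives, for any currents $I_{ij}=-I_{ji}$,

$$\Phi\le\sum_j\frac{(1-\sum_iI_{ji})^2}{g_j}+\sum_{i<j}\frac{I_{ij}^2}{G_{ij}}. \tag{7}$$

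## IV. Surface correlators and scattering probabilities

We assume that $\psi$ is continuous, positive and nonincreasing, and that at large $u$

$$\psi(u)\sim\text{const}\cdot u^\alpha e^{-\lambda u^\beta},\qquad \lambda>0,\quad 0<\beta\le2. \tag{8}$$

This includes the Gaussian correlator and all the power-law correlators in real space used in Refs. [1–3] with $\psi\propto u^\mu K_\mu(u)$, $\mu>0$. By Laplace's method,

$$\Psi(z)\equiv\int_0^\infty\psi\big(\sqrt{z^2+p^2}\big)\,dp\sim\text{const}\cdot z^{\alpha+1-\beta/2}e^{-\lambda z^\beta}. \tag{9}$$

Define the threshold momentum transfer $\Delta$ as the largest root of

$$2\kappa\rho^4\,(\lambda\beta\Delta^{\beta-1})^2\,\Psi(\Delta)=M. \tag{10}$$

For the Gaussian $\psi=e^{-u^2/2}$ this reads $2\kappa\rho^4\Delta^2e^{-\Delta^2/2}=1$. The solution will depend only on

$$\Gamma=\lambda\beta\Delta^\beta\sim4\beta\ln\rho,\qquad y=N\Delta,\qquad \gamma=\Gamma/y. \tag{11}$$

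Roughly, $y$ is the number of locked modes and $\gamma$ is the decrement of the coupling from one mode to the next. We also need

$$B(t)=\frac{2\kappa K^2}{M}\Psi\Big(\frac{t+1/2}{N}\Big)=\frac{\Psi\big((t+\frac12)/N\big)}{\gamma^2\Psi(\Delta)},\qquad b(t)=\gamma^{-2}e^{-\gamma(t+1/2-y)}. \tag{12}$$

Write $b_j=b(j)$, $J=\lceil\Gamma y\rceil$ and $z_{ij}=|i^2-j^2|/2N$. Below, $C$ denotes constants that depend only on $\psi$ and $a$, unless stated otherwise.

**Lemma 1.** As $\rho\to\infty$, uniformly in $y\ge1$:

(a) $g_j\ge j^4/C$ for all $j\le S$. For $j\le J$, $s_j=1+O(1/\rho)$ and $g_j=j^4[1+O(1/\rho)]+g_j'$, where $g'_j\ge0$ and $\sum_{j\le J}g_j'\le CN^5$.

(b) $G_{j,j+1}=[1+o(1)]\,j^2(j+1)^2B(j)$ for $j\le J$. Also $G_{ij}\ge K^2i^2j^2/C$ if $i,j\le J$ and $z_{ij}\le7$.

(c) $B$ is nonincreasing, and $B(t)/b(t)\to1$ for $\gamma|t+\frac12-y|\le\Gamma^{1/3}$. For $y/2\le t\le t'\le y-\frac12$, $B(t)\ge\frac12B(t')e^{\gamma(t'-t)/3}$.

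(d) Let $2m\ge(1+\delta_0)y$ with fixed $\delta_0>0$. Then for some $\delta>0$, $\sum G_{ij}(j-i)^2\le C\rho^{-\delta}y^7$, where the sum is over $i\le J$, $j>m$, $j-i\ge2$.

*Proof.* Put $U=\sqrt{u_iu_j}$ and $p=2U\sin(\phi/2)$. Then $|\mathbf u_i-\mathbf u_j|^2=(u_i-u_j)^2+p^2$, $1-\cos\phi=p^2/2U^2$, and

$$\langle\,\cdot\,\rangle=\frac1{\pi U}\int_0^{2U}\frac{(\,\cdot\,)\,dp}{\sqrt{1-p^2/4U^2}},\qquad |u_i-u_j|=\frac{2K}{u_i+u_j}\,z_{ij}\ge z_{ij}. \tag{13}$$

For $i=j$ this gives

$$d_j\equiv\langle(1-\cos\phi)\psi\rangle=\frac{M}{2\pi u_j^3}\,[1+O(u_j^{-2})]\qquad(u_j\ge1). \tag{14}$$

For all $u_j$, $d_j$ is of the order of $\min(1,u_j^{-3})$. For $j\le J+1$ we have $1-s_j=O(\Gamma^2\Delta^2/\rho^2)$. This proves (a), except for the interband part $g'_j$.

Let $i,j\le J+1$ and $z_{ij}\le2\Gamma\Delta$, so that $z_{ij}$ is at most a power of $\ln\rho$. The region $p>\sqrt K$ in Eq. (13) is negligible by Eq. (8). By Eq. (9) and continuity, $\Psi(|u_i-u_j|)/\Psi(z_{ij})\to1$. Hence $G_{ij}=[1+o(1)]\,2\chi_{ij}K^2i^2j^2\Psi(z_{ij})/M$, which gives (b).

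For (c), put $\tau=\gamma(t+\frac12-y)$, so that $(t+\frac12)/N=\Delta(1+\tau/\Gamma)$. For $|\tau|\le\Gamma^{1/3}$, Eq. (9) gives $\ln(\gamma^2B)=-\tau+O(\tau^2/\Gamma)+o(1)$. The last claim of (c) follows from Eq. (9) because the derivative of $\lambda z^\beta$ on $[\Delta/2,\Delta]$ is at least $\Gamma/2\Delta$.

Finally, $|\mathbf u_i-\mathbf u_j|\ge\max(z_{ij},u_i|\phi|/\pi)$ for $|\phi|\le\pi$. Therefore, for $r=0,2$,

$$\langle|\phi|^r\psi\rangle\le Cu_i^{-1-r}\,\bar\psi(z_{ij}),\qquad \bar\psi(z)=\int_0^\infty(1+p^2)\,\psi(\max(p,z))\,dp, \tag{15}$$

and $\ln\bar\psi(z)\sim-\lambda z^\beta$. For $j>i$ write $l=j-i$, so that $z_{ij}\ge jl/2N$. Then

$$\sum_{j\le J}g'_j\le C\sum_{j,l\ge1}j^4\,\bar\psi(jl/2N)\le C\sum_{l\ge1}(N/l)^5\le CN^5.$$

In (d), $z_{ij}\ge2m/N\ge(1+\delta_0)\Delta$. Since $\lambda\Delta^\beta\sim4\ln\rho$, this implies $\bar\psi(z_{ij})\le\rho^{-4-\delta}z_{ij}^{-12}$. By Eq. (15), $G_{ij}\le C\rho^4N^2j^4\bar\psi(z_{ij})$. The sum is thus at most $C\rho^{-\delta}N^{14}m^{-7}\le C\rho^{-\delta}y^7$. ∎

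## V. Results and discussion

### A. General solution

Let $\Sigma_n=\sum_{j\le n}j^4$ and

$$P_n=\frac{n^2}{\Sigma_n}+\sum_{j>n}\frac1{j^4},\qquad \omega_n=\frac{n^2\,\Sigma_{n+1}}{(n+1)^2\,\Sigma_n}. \tag{16}$$

Let $P(n)$ interpolate the $P_n$ linearly, with $P=P_1$ for $n\le1$. At large $n$,

$$P(n)=\frac{16}{3n^3}-\frac{13}{n^4}+O(n^{-5}),\qquad P_n-P_{n+1}=\frac{16}{n^4}+O(n^{-5}),\qquad \omega_n=1+O(n^{-1}). \tag{17}$$

The effective number of locked modes is

$$n_*=1+\sum_{l=1}^\infty\frac{\omega_lb_l}{1+\omega_lb_l}-\eta(\gamma),\qquad \eta(\gamma)=\sum_{l=1}^\infty\frac2{e^{\gamma l}-1}. \tag{18}$$

**Theorem.** Let $\psi$ be as in Sec. IV and $|a|<1$. As $R/L\to\infty$, uniformly in $y\ge1$,

$$\boxed{\ \sigma=\sigma_0\,P(n_*)\left[1+o\!\left(\frac1y+\frac1\Gamma\right)\right].\ } \tag{19}$$

The first channel opens near $y=3/2$, and there is no upper limit on $y$. The theorem therefore covers the whole coupled regime. Its error is also smaller than the oscillations, whose relative size is of order $1/y$ as long as $y=O(\Gamma)$.

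To prove uniformity, it suffices to consider sequences with $\rho\to\infty$ along which either $y$ converges or $y\to\infty$. These cases are treated in Secs. V C and V D.

### B. Mode coupling at the edge of the block

Near $j=y$ the network is a ladder with nearly equal ground conductances and bonds proportional to $b_j$. Extend $b_j$ to all integers and write

$$b_j=h^2e^{-\gamma(j-j_c)},\qquad h=1+\frac1\gamma,\qquad j_c=y-\frac12-\frac2\gamma\ln(1+\gamma).$$

Here $h$ is the width of the edge, and $y-\frac52\le j_c\le y-\frac12$. With $q=e^{-\gamma}$ and $|v|>q$, define

$$H(v)=v\prod_{l\ge1}\frac{1+b_lv}{1+b_l}\ \prod_{l\le0}\frac{b_l+1/v}{b_l+1}\ \prod_{l\ge1}\Big(\frac{1-q^l}{1-q^l/v}\Big)^2=\sum_jf_jv^j. \tag{20}$$

Each factor generates a two-point or a geometric distribution. Hence $f_j$ is the distribution of an integer random variable $X$, with mean

$$\bar X=1+\sum_{l\ge1}\frac{b_l}{1+b_l}-\sum_{l\le0}\frac1{1+b_l}-\eta(\gamma). \tag{21}$$

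Let $Y_j=\mathsf E(X-j)_+$, where $\mathsf E$ is the expectation and $t_+=\max(t,0)$.

**Lemma 2.** For every $j$, $Y_j=b_jf_j$ and $f_j\le2/h$. Moreover,

$$Y_j\le2h\,e^{-\gamma(j-j_c)},\qquad\text{and for }j\le j_c:\quad Y_j\le3(h+j_c-j). \tag{22}$$

For each $r\ge1$, $\mathsf E|X-j_c|^r\le C_rh^r$.

*Proof.* Shifting the indices in Eq. (20) gives $H(v)=b_0v(1-1/v)^2H(qv)$. For $|v|>1$,

$$\sum_jY_jv^j=\frac{H(v)}{v(1-1/v)^2}=b_0H(qv)=\sum_jb_jf_jv^j.$$

One of the independent summands of $X$ is minus a geometric variable of ratio $q$. Thus $f_j\le1-q\le2/h$, which gives the first bound in Eq. (22). The second follows from the first at $\lceil j_c\rceil$, because $0\le Y_j-Y_{j+1}\le1$.

The first bound controls the right tail of $X$. The second controls the left tail through

$$f_j\le3(h+j_c-j)\,h^{-2}e^{-\gamma(j_c-j)}\qquad(j\le j_c). \tag{23}$$

Summing these tails gives the moments. ∎

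### C. Opening of individual channels

*Proof of the theorem for $y\to y_0<\infty$.* Put $n=\lfloor y_0\rfloor$. Here $N\to0$ and $\gamma\to\infty$. By Lemma 1:

- $s_j\to1$ and $g_j\to j^4$ for every fixed $j$.
- $G_{j,j+1}\to\infty$ for $j<n$, and $G_{j,j+1}\to0$ for fixed $j>n$.
- The longer bonds from any fixed node to the nodes $j>n$ tend to zero in sum. Part (d) applies with $m=n$ because $2n>y_0$.

Pass to a subsequence on which $b_n$ has a limit in $[0,\infty]$. By part (c), $B(n)$ has the same limit.

In the limiting network the nodes $1,\dots,n$ form one node, with source $n$ and ground conductance $\Sigma_n$. It is joined to node $n+1$ by $G=n^2(n+1)^2b_n$, and all higher nodes are isolated.

Insert the potentials of this network into Eq. (6), cut off at a large fixed $j$. Insert its currents into Eq. (7), where $g_j\ge j^4/C$ controls the tail. Both bounds tend to the limiting dissipation

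$$P_n-\frac{V^2}{\mathcal R+1/G},\qquad V=\frac n{\Sigma_n}-\frac1{(n+1)^4},\qquad \mathcal R=\frac1{\Sigma_n}+\frac1{(n+1)^4}.$$

At $G=\infty$ this equals $P_{n+1}$, and $\mathcal RG=\omega_nb_n$. Therefore

$$\Phi=P_{n+1}+\frac{P_n-P_{n+1}}{1+\omega_nb_n}+o(1). \tag{24}$$

In the same limit, Eq. (18) gives $n_*=n+\omega_nb_n/(1+\omega_nb_n)+o(1)$. So Eq. (24) is Eq. (19). ∎

The ratio $\sigma/\sigma_0$ is thus a staircase with the levels

$$P_1=1.0823,\qquad P_2=0.2551,\qquad P_3=0.0993,\qquad P_4=0.0488,\ \dots$$

These do not depend on the correlator or on $a$. Multiplication by $\sigma_0\propto L^6$ turns the staircase into the giant oscillations. The first step is a factor of $4.24$, rather than two.

Each step is a Fermi function of width $1/\gamma$ in $y$, centered at

$$y=n+\tfrac12+\gamma^{-1}\ln(\gamma^2/\omega_n).$$

To leading order, the steps lie at $L_n^2=\pi(n+\frac12)R\Lambda/\Delta$. For Gaussian roughness this reproduces the positions found in Ref. [1].

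Because Eq. (6) is strictly concave, the exact potentials converge to those of the limiting network. On the $n$th plateau the $n$ lowest modes therefore carry equal currents. For large $n$ they carry $15/16$ of the total. This makes quantitative the finding of Ref. [3] that the grazing mode does not dominate.

### D. Many coupled modes

*Proof of the theorem for $y\to\infty$.* Put $\varepsilon=hy^{-4}$. Since $h/y=1/y+1/\Gamma\to0$, we must show that $\Phi=P(n_*)+o(\varepsilon)$. We have $\varepsilon\ge y^{-3}/\Gamma$. Hence $J^{-3}$ and $N^5y^{-8}$ are $o(\varepsilon)$, and so is $y^{-3}\rho^{-\delta}$ times any power of $\Gamma$.

**Step 1: the edge.** Fix a large $T$. The constants $C$ do not depend on $T$, and $o(\cdot)$ refers to $\rho\to\infty$ at fixed $T$. Put

$$m=\lceil j_c-T/\gamma\rceil,\qquad m'=\lfloor j_c+T/\gamma\rfloor+1.$$

Call the bonds $(j,j+1)$ with $m\le j<m'$ the window. It may be empty. By Lemma 1, $G_{j,j+1}=[1+o(1)]\,y^4b_j$ in the window. Also $B(j)\le2h^2e^T$ for $j\ge m$, and $B(j)\le2h^2e^{-T}$ for $j\ge m'$.

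Equation (23) gives $\mathsf P(X<m)\le Ce^{-T/2}$ and $\mathsf E(m-X)_+\le Che^{-T/2}$. Define

$$\theta_j=\mathsf P(X\ge j\mid X\ge m),\qquad \tilde Y_j=\frac{Y_j}{\mathsf P(X\ge m)},\qquad Q=\tilde Y_m.$$

Then $0\le\theta_j-\theta_{j+1}\le4/h$, $Q\le CTh$, and

$$Q=\bar X-m+O(he^{-T/3}). \tag{25}$$

For $j\ge m$, Lemma 2 gives $b_j(\theta_j-\theta_{j+1})=\tilde Y_j$, while $\tilde Y_j-\tilde Y_{j+1}=\theta_{j+1}$. Summing the differences of $\theta_j\tilde Y_j$, we get

$$\sum_{j>m}\theta_j^2+\sum_{j\ge m}\frac{\tilde Y_j^2}{b_j}=Q. \tag{26}$$

**Step 2: lower bound.** Take

$$\nu_j=\theta_j\bar\nu+(1-\theta_j)j^{-4},\qquad \bar\nu=5y^{-4}.$$

This is constant for $j\le m$. By Lemma 2, $\nu_j\le C_0\min(y^{-4},j^{-4})$ and $|\nu_j-\nu_{j+1}|\le Cy^{-4}/h$.

Insert $(\nu_j-C_0J^{-4})_+$ into Eq. (6). This function vanishes for $j\ge J$. The truncation increases no difference $|\nu_i-\nu_j|$ and costs $O(J^{-3})$. By Lemma 1(a), replacing $s_j$ by 1 and $g_j$ by $j^4$ costs $o(\varepsilon)$. By Lemma 1(d), the bonds longer than one step cost at most $C\rho^{-\delta}/(yh^2)=o(\varepsilon)$.

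The site terms are

$$\sum_j(2\nu_j-j^4\nu_j^2)=2m\bar\nu-\Sigma_m\bar\nu^2+\sum_{j>m}\frac{1-\theta_j^2(\bar\nu j^4-1)^2}{j^4}=P_m-\frac{16}{y^4}\sum_{j>m}\theta_j^2+o(\varepsilon).$$

Here we used $m/\Sigma_m=\bar\nu\,[1+O(Th/y)]$ and the moments in Lemma 2.

For the adjacent bonds, write

$$\nu_j-\nu_{j+1}=(\theta_j-\theta_{j+1})(\bar\nu-j^{-4})+(1-\theta_{j+1})\,[j^{-4}-(j+1)^{-4}].$$

In the window, the first term dissipates at most $[1+o(1)]\,16y^{-4}\sum_{j\ge m}\tilde Y_j^2/b_j$. Beyond the window it dissipates at most

$$Che^{-T}y^{-8}\sum_j j^4(\theta_j-\theta_{j+1})\le C\varepsilon e^{-T}.$$

The second term dissipates at most $Ch^2e^Ty^{-5}=o(\varepsilon)$. The cross terms are $o(\varepsilon)$ by the Cauchy–Schwarz inequality. With Eq. (26),

$$\Phi\ge P_m-16y^{-4}Q-C\varepsilon e^{-T}-o(\varepsilon). \tag{27}$$

**Step 3: upper bound, main terms.** By Lemma 1(a), we may replace $g_j$ by $j^4$ in Eq. (7) at a cost $o(\varepsilon)$, provided that no bond current reaches the nodes $j>J$.

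For $j\ge m$, send the current $I_j=4(\tilde Y_j-\tilde Y_{m'})_+$ from $j$ to $j+1$. It vanishes for $j\ge m'$. We have $0\le I_{j-1}-I_j\le4\theta_j$ for $j>m$, and $I_m=4Q+O(he^{-T})$ by Eq. (22).

Let each node $j\le m$ send the current $j^4\nu^\circ$ to the ground, where $\nu^\circ=(m-I_m)/\Sigma_m$. The ground conductances and the window then dissipate

$$\frac{(m-I_m)^2}{\Sigma_m}+\sum_{j>m}\frac{(1+I_{j-1}-I_j)^2}{j^4}+\sum_{m\le j<m'}\frac{I_j^2}{G_{j,j+1}}\le P_m+\frac{-10I_m+2I_m+16Q}{y^4}+o(\varepsilon),$$

again by Eq. (26). The right side equals $P_m-16y^{-4}Q+O(\varepsilon e^{-T})+o(\varepsilon)$.

**Step 4: upper bound, currents inside the block.** It remains to carry the excess currents $c_j=1-j^4\nu^\circ$, with $|c_j|\le C$, to node $m$.

Put $j_1=1$ if $N<1$, and $j_1=\lceil2\sqrt{N\lfloor N\rfloor}\,\rceil$ otherwise. Then $N\le j_1\le y/2$. For $j_1\le j<m$, send $I_j=\sum_{i\le j}c_i$ from $j$ to $j+1$.

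For $y/2<j<m$ we have $|I_j|\le I_m+C(m-j)\le C(h+j_c-j)$. Lemma 1(c) gives $G_{j,j+1}\ge y^4h^2e^{\gamma(j_c-j)/3}/C$. Since $\gamma(j_c-j)>T$, these bonds dissipate at most $C\varepsilon e^{-T/6}$.

For $j_1\le j\le y/2$ we have $|I_j|\le Cj$ and $B(j)\ge B(y/2)\ge h^2e^{\Gamma/7}$. These bonds dissipate at most

$$\frac{Ce^{-\Gamma/7}}{j_1h^2}\le C\Delta\Gamma^2e^{-\Gamma/7}y^{-3}=o(\varepsilon).$$

If $N\ge1$, the nodes below $j_1$ are drained through longer bonds. Divide them into the cells

$$\mathcal C_l=\{j\ge1:\ l\le j^2/4N<l+1\},\qquad 0\le l<\lfloor N\rfloor,$$

and let the last cell, $l=\lfloor N\rfloor$, be $\{j_1\}$. Counting the integers in each cell gives

$$Z_l\equiv\sum_{j\in\mathcal C_l}j^2\ge\frac{N^{3/2}\sqrt{l+1}}{C}.$$

The total excess $E_l$ of the cells before $\mathcal C_l$ obeys $|E_l|\le C\sqrt{Nl}$. From $i\in\mathcal C_l$ to $j\in\mathcal C_{l+1}$ send

$$I_{ij}=\Big(c_i+\frac{E_l\,i^2}{Z_l}\Big)\frac{j^2}{Z_{l+1}}.$$

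This balances every node and delivers $\sum_{i<j_1}c_i$ to $j_1$. Nodes in adjacent cells have $z_{ij}\le7$. By Lemma 1(b), the dissipation is at most

$$\frac C{K^2}\sum_l\frac1{Z_{l+1}}\Big(\sum_{i\in\mathcal C_l}\frac1{i^2}+\frac{E_l^2}{Z_l}\Big)\le\frac C{K^2N}=\frac{C\Delta^3}{\rho^4y^3}=o(\varepsilon).$$

**Step 5: conclusion.** Steps 2–4, with Eqs. (17) and (25), give

$$\Phi=P(\bar X)+O(\varepsilon e^{-T/6})+o(\varepsilon).$$

Since $T$ is arbitrary, $\Phi=P(\bar X)+o(\varepsilon)$.

Finally, compare Eqs. (18) and (21). The terms with $l\le y/2$ contribute at most $C\sum_{l\le y/2}1/b_l=o(1)$ to $|n_*-\bar X|$. The others contribute at most $(C/y)\sum_l\min(b_l,1/b_l)\le Ch/y$. Thus $n_*=\bar X+o(1)$ and $P(n_*)=P(\bar X)+o(\varepsilon)$. ∎

### E. Damping of the oscillations and the thickness dependence

Put $n_c=y-\frac12-\frac2\gamma\ln\gamma$, so that $b_l=e^{-\gamma(l-n_c)}$. The difference of the two sums in Eq. (21) is the average of $\lfloor t\rfloor$ over a logistic distribution with center $n_c$ and scale $1/\gamma$. Averaging the Fourier series of $\lfloor t\rfloor$ gives the exact identity

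$$\bar X=y-\frac2\gamma\ln\gamma-\eta(\gamma)+\frac{2\pi}\gamma\sum_{l\ge1}\frac{\sin2\pi ln_c}{\sinh(2\pi^2l/\gamma)}.$$

Hence, for $y\to\infty$,

$$\frac\sigma{\sigma_\infty}=1-\frac3y\Big[\frac{13}{16}-\frac2\gamma\ln\gamma-\eta(\gamma)\Big]-\frac{6\pi}\Gamma\sum_{l\ge1}\frac{\sin2\pi ln_c}{\sinh(2\pi^2ly/\Gamma)}+o\Big(\frac1y+\frac1\Gamma\Big), \tag{28}$$

where

$$\sigma_\infty=\frac{16\,\sigma_0}{3y^3}=\frac{e^2}\hbar\,\frac{4\pi^3R^4}{3(1+a)M\ell^2\Lambda^2\Delta^3}. \tag{29}$$

The damping has the Lifshitz–Kosevich form [14], with $1/\gamma$ in the role of temperature. It sets in at $y\approx\Gamma/2\pi^2$, so the number of resolved oscillations grows only as $\ln(R/L)$.

For $y\gg\Gamma$, we use $\eta=(2/\gamma)(\gamma_E-\ln\gamma)+O(1)$, where $\gamma_E$ is Euler's constant. Then

$$\sigma=\sigma_\infty\Big[1+\frac{6\gamma_E}\Gamma+o\Big(\frac1\Gamma\Big)\Big].$$

All powers of $L$ cancel in Eq. (29). The thickness enters only through $\Delta$, so that

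$$\sigma\propto[\ln(R/L)]^{-3/\beta},\qquad \sqrt{R\Lambda}\ll L\ll R. \tag{30}$$

This is the description of the smooth region that was missing in Ref. [1].

Equation (29) can be compared with published numbers in a way that does not depend on normalization. Values at $kL=110$ are quoted for $kR=200$ in Fig. 1 of Ref. [1], and for $kR=400$ in Fig. 6 of the arXiv version of Ref. [2]. This doubling of $R$ multiplies $\sigma\ell^2/R^2$ by the following factors:

| Power spectrum | Refs. [1,2] | Eq. (29) | Independent modes |
|---|---|---|---|
| $e^{-u^2/2}$ | 2.67 | 2.76 | 0.5 |
| $e^{-u}$ | 1.67 | 1.62 | 0.5 |

The agreement is close, although $R/L$ is below 4 in these data.

### F. Bulk *vs.* surface scattering

For surface scattering, coupling reduces $\sigma$ by a factor of order $y^3$. For bulk disorder, replace Eq. (2) by $w_{ij}=\chi_{ij}\psi(|\mathbf u_i-\mathbf u_j|)$, with symmetric $\chi$, $\chi_{jj}=1$ and $0\le\chi_{ij}\le1$. The three-dimensional Gaussian model of Ref. [3] is of this form. Let $\sigma_{\rm ind}$ be the conductivity with interband transitions removed.

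**Proposition 1.** For $x\ge2$ and $\rho\ge1$,

$$1-\frac{C\ln(2+N)}{\rho}\le\frac{\sigma}{\sigma_{\rm ind}}\le1.$$

*Proof.* Write $F=u^TA^{-1}u=\max_\nu(2u^T\nu-\nu^TA\nu)$. Each pair $i<j$ adds

$$\Big\langle w_{ij}\Big|\frac{\nu_i\mathbf u_i}{u_i}-\frac{\nu_j\mathbf u_j}{u_j}\Big|^2\Big\rangle\ge0$$

to $\nu^TA\nu$. Hence $F\le F_{\rm ind}=\sum_ju_j^2/d_j$. Also $F_{\rm ind}\ge xK^5/C$.

Take $\nu_j=2\pi u_j^4/M$. By Eq. (14), the intraband terms give $F_{\rm ind}-O(xK)$. The map $\mathbf u\mapsto u^3\mathbf u$ has Lipschitz constant $4K^3$ for $u\le K$. As in Eq. (15), a pair therefore costs at most $CK^6u_i^{-1}(1+u_i-u_j)^{-6}$.

If $u_i<K/2$, then $j>x/2$ and $u_i-u_j\ge\rho K/4u_i$. So in all cases $K/u_i\le C(1+u_i-u_j)$. The total cost is at most

$$CK^5\sum_{j,l\ge1}\Big(1+\frac{jl}{2N}\Big)^{-5}\le CK^5N\ln(2+N).$$

Since $N/x=1/\rho$, the claim follows. ∎

### G. Interwall interference effects

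Interwall correlations multiply $\sigma_0$ by $1/(1+a)$ and $B(j)$ by $\kappa$. Let $r_n=P_n/P_{n+1}$, and let $t=\omega_nb_n$ be evaluated at $a=0$. Near the $n$th step, Eq. (24) gives

$$(1+a)\,\frac{\sigma^{(a)}}{\sigma^{(0)}}=\frac{(r_n+\kappa t)(1+t)}{(1+\kappa t)(r_n+t)}+o(1). \tag{31}$$

The right side returns to 1 on every plateau, whatever the number of open channels. This explains why the relative change computed in Ref. [3] oscillates instead of changing in steps. The extremum lies at $t=\sqrt{r_n/\kappa}$ and equals

$$\Big(\frac{\sqrt{r_n}+\sqrt\kappa}{1+\sqrt{r_n\kappa}}\Big)^2.$$

In this limit, the height of a single peak determines $a$ without knowledge of $\ell$ or $\psi$.

### H. Multiscale inhomogeneities

The saw teeth are the jumps of $\sigma$ at integer $x$. Their size is not governed by the number of roughness scales.

**Proposition 2.**

(i) Let the spectrum be a sum of any number of components of shape $\psi$, with arbitrary heights and with radii at least $R$. If $\rho\sqrt S\ge1$, the relative jump of $\sigma$ at $x=S\ge2$ is at most $C\sup_{u\ge\rho\sqrt S}u^7\psi(u)$.

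(ii) Let $a=0$ and $x\ge2$. Add one $\delta$-correlated component, $\psi\to\psi+w$ with constant $w>0$. Then

$$u^TA^{-1}u=\Big[1-O\Big(\frac1{w\rho S}\Big)\Big]\,\frac{6}{wS(S+1)(2S+1)}\sum_j\frac{u_j^2}{j^2}. \tag{32}$$

*Proof.* (i) The new mode has $u_S=0$, so it has no source and no bonds. For each component it only adds $\chi_{jS}j^2S^2\psi(u_j)$ to $A_{jj}$, $j<S$. The intraband term of that component is at least $j^4/Cu_j^3$, because $u_j\ge\rho\sqrt S\ge1$.

Also $S/j\le Cu_j^2$. This is clear for $j\ge S/2$, and otherwise $u_j^2\ge3S/4$. The added term is therefore at most $Cu_j^7\psi(u_j)$ times the intraband term. This holds component by component, and so bounds the relative increase of the quadratic form of $A$.

(ii) Now $A=A_\psi+A_w$, where $A_w=w\Omega\,\mathrm{diag}(j^2)$ and $\Omega=\sum_{i\le S}i^2$. The last factors in Eq. (32) equal $u^TA_w^{-1}u$. This is an upper bound on $u^TA^{-1}u$, and it is at least $3K^2/4w\Omega$.

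The trial vector $\nu=A_w^{-1}u$ falls short of it by $\nu^TA_\psi\nu$. By Eq. (15),

$$\nu^TA_\psi\nu\le C\Omega\sum_j\frac{j^2\nu_j^2}{u_j}\le\frac{CK}{w^2\Omega}.$$

Since $K\ge\rho S$, Eq. (32) follows. ∎

Equation (32) is the standard saw-tooth law [2], whose teeth have relative size at least $1/S$. Two scales thus restore the teeth once $w\gg L/R$. By part (i), the teeth are exponentially small for any mixture in which all the radii greatly exceed $\sqrt{L\Lambda}$. This answers the question raised in Ref. [3].

## VI. Conclusions

We have solved the mode-coupled transport equations for films with $R\gg L$. The main results are as follows.

- The conductivity is given by Eqs. (18) and (19) for any number of coupled modes.
- The giant oscillations come from a staircase with universal levels $P_n$ and steps of Fermi shape.
- The oscillations are damped according to Eq. (28). Beyond them the $L^6$ law gives way to the logarithmic law (30).
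- For bulk disorder, the relative effect of coupling is at most of order $L/R$, up to a logarithm.
- The interwall correlation amplitude can be read from the height of one peak, Eq. (31).
- The saw-tooth effect requires small-scale roughness, and one such component is enough.

The theorem is asymptotic, and we have not given a rate for its error term. It does not cover power spectra with algebraic tails or the end points $a=\pm1$. Like Refs. [1–3], it concerns the transport equation of lowest order in $\ell$. Because the interband probabilities at threshold are very small, bulk scattering [8] or higher orders in the roughness [9] can compete with them in a real film.
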